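# Directed effective resistance from one cut inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sugiyama and Sato defined the effective resistance of a directed graph by a Schur complement. They proved that, on a strongly connected graph and after rescaling by a stationary vector, it has a pseudoinverse formula, is a metric, and is a squared Euclidean distance. We derive this theorem from one inequality, which holds because every term of a sum is nonnegative. The proof quotes nothing beyond elementary linear algebra. Invariance under Kron reduction and the commute time identity follow as short complements.

## 1. The theorem

Let $G$ be a directed graph on a set $V$ of $n\ge2$ vertices, with weights $A_{ij}\ge0$. There is an edge $i\to j$ when $A_{ij}>0$, and loops are allowed. Put $d_i=\sum_jA_{ij}$ and $L=\operatorname{diag}(d)-A$, so that for a column vector $f$,
$$(Lf)_i=\sum_jA_{ij}(f_i-f_j).$$
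The graph is *balanced* if the columns of $L$ sum to zero.

The indicator $\mathbf 1_S$ of a set $S$ and the all-ones vector $\mathbf 1$ are columns. Unless stated otherwise, all other vectors are **rows**, including the unit vectors $e_a$. We write $\{x>t\}$ for $\{i:x_i>t\}$, and $\dagger$ for the Moore–Penrose inverse.

For nonempty $\alpha\subseteq V$ with complement $\gamma$, the *Kron reduction* of $L$ to $\alpha$ is
$$L^\alpha=L_{\alpha\alpha}-L_{\alpha\gamma}L_{\gamma\gamma}^{-1}L_{\gamma\alpha},\qquad L^V=L.$$
Following [1], the *effective resistance* is
$$R(a,b)=1\big/\big(L^{\{a,b\}}\big)_{aa}\quad(a\ne b),\qquad R(a,a)=0.$$

The main result of [1] consists of its Theorems 4.9, 4.11 and 4.16 and Remark 4.17. We state them together.

**Theorem 1 (Sugiyama–Sato).** *Let $G$ be strongly connected. Then $R$ is well defined and finite, and there is a positive vector $m$, unique up to scale, with $mL=0$. Put*
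$$B=\operatorname{diag}(m)L,\qquad \rho(a,b)=(e_a-e_b)B^\dagger(e_a-e_b)^\top .$$
*Then:*

1. *$R(a,b)=m_a\,\rho(a,b)$ for all $a,b$.*
2. *$\rho$ is a metric on $V$.*
3. *$\rho(a,b)=\|p_a-p_b\|^2$ for some points $p_a$ in a Euclidean space of dimension $n-1$.*

*If $G$ is balanced, one may take $m=\mathbf 1^\top$, so that $B=L$ and $R=\rho$.*

As in any quadratic form, $B^\dagger$ may be replaced by its symmetric part.

## 2. Previous proofs and what is new

There are three routes to Theorem 1 in the literature.

**The original proof.** Sugiyama and Sato [1] first develop directed Kron reduction, extending Dörfler and Bullo [2]. They show that it preserves Laplacians, balance and the pseudoinverse form, and then compute on graphs with two and three vertices. They quote positive semidefiniteness from Fontan and Altafini [3], and they also quote the existence of $m$. Escape probabilities carry the formula over to unbalanced graphs. The recent paper [4] takes these results as input.

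**The probabilistic route.** The Schur complement entry is $d_a$ times an escape probability. An occupation time identity converts this into a commute time [5, §2.2], and commute times satisfy the triangle inequality. Doyle and Steiner [6] showed that they are squared Euclidean distances, also for nonreversible chains. Their proof uses the stationary distribution, the fundamental matrix formula for hitting times, and the energy identity
$$vBv^\top=\tfrac12\sum_{i,j}m_iA_{ij}(v_i-v_j)^2 .$$

**The matrix route.** For balanced graphs, Balaji, Bapat and Goel [7] proved the triangle inequality for $L^\dagger_{aa}+L^\dagger_{bb}-2L^\dagger_{ab}$. Symmetrizing gives part 2. Their main tool is a maximum principle, in the form of a theorem on inverses of diagonally dominant matrices. Adding Perron–Frobenius theory, the energy identity and block elimination gives all of Theorem 1. This is the most economical earlier route that I know. See also [8] for metricity on strongly connected graphs.

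**What is new.** The contribution is the proof. The matrix route needs three separate positivity arguments: Perron–Frobenius, the energy identity and the maximum principle. We replace all three by Lemma 2, whose proof takes three lines.

| Fact needed | Earlier tool | Here |
|---|---|---|
| $m>0$ exists and is unique | Perron–Frobenius theory | Lemma 2 for a null vector |
| $L_{\gamma\gamma}$ is invertible | Diagonal dominance or energy identity | Lemma 2 for a null vector |
| Euclidean embedding | Energy identity | Lemma 2 integrated over levels |
| Triangle inequality | Maximum principle, random walks, or reduction to three vertices | Lemma 2 at each level |

The proof of Theorem 1 uses no probability, no sign information about an inverse matrix, and no closure property of Kron reduction. It treats balanced and unbalanced graphs together.

**Credit for ideas.** The non-strict form of Lemma 2 is the finite $\ell^1$ case of Phillips's dispersiveness condition [9], a form of Kato's inequality. Cutting along level sets of a voltage is standard for undirected networks; see, for example, [10]. The embedding by rows of a generalized inverse is that of [6]. Obtaining the triangle inequality by superposing voltages is classical in the undirected case [11].

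## 3. The proof

**Lemma 2 (cut inequality).** *Let $G$ be any directed graph, let $x\in\mathbb R^V$, and put $S=\{x>0\}$. Then $xL\mathbf 1_S\ge0$, with strict inequality if some edge leaves $S$.*

*Proof.* We have
$$xL\mathbf 1_S=\sum_{i,j}A_{ij}\,x_i\,\big(\mathbf 1_S(i)-\mathbf 1_S(j)\big).$$
The last two factors are both nonnegative if $i\in S$, and both nonpositive if $i\notin S$. An edge leaving $S$ contributes a positive term. ∎

**Proof of Theorem 1.** Since $G$ is strongly connected, the cut inequality is strict whenever $\emptyset\ne S\ne V$.

**Step 1: existence.** Since $L\mathbf 1=0$, some $m\neq0$ satisfies $mL=0$. Take any such $m$, and choose its sign so that $\{m>0\}\ne\emptyset$. Lemma 2 forces $\{m>0\}=V$. In particular, no nonzero left null vector has a zero entry, so the left null space is one-dimensional.

Similarly, suppose $yL_{\gamma\gamma}=0$ with $y\ne0$ and $\gamma\ne V$. Choose the sign of $y$ so that it has a positive entry, and extend it by zeros to $x\in\mathbb R^V$. Then $xL$ vanishes on the nonempty set $\{x>0\}\subseteq\gamma$, contradicting Lemma 2. So every Kron reduction exists.

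**Step 2: level sets.** Let $v$ be nonconstant and let $\min v\le t<\max v$. The vector $x$ with entries $x_i=m_i(v_i-t)$ satisfies $xL=vB$ and $\{x>0\}=\{v>t\}$. Lemma 2 therefore gives
$$vB\,\mathbf 1_{\{v>t\}}>0\qquad(\min v\le t<\max v).\tag{1}$$
The integral of $\mathbf 1_{\{v>t\}}$ over this range of $t$ is $v^\top-(\min v)\mathbf 1$. Since $B\mathbf 1=0$, integrating (1) gives $vBv^\top>0$. Hence $\|v\|=(vBv^\top)^{1/2}$ is a Euclidean norm on the $(n-1)$-dimensional space $H=\{v:v\mathbf 1=0\}$.

**Step 3: the embedding.** The map $v\mapsto vB$ kills the constants and sends their orthogonal complement $H$ into itself. By Step 2 it is injective on $H$. Thus $B^\dagger$ acts as its inverse on $H$ and as zero on the constants.

Put $p_a=e_aB^\dagger\in H$. Fix $a\ne b$, and from now on let $v=p_a-p_b$. Then
$$vB=e_a-e_b,\qquad \rho(a,b)=v_a-v_b=vBv^\top=\|p_a-p_b\|^2.\tag{2}$$
This proves part 3.

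**Step 4: the metric.** By (2), $v$ is nonconstant, and (1) reads
$$\mathbf 1_{\{v>t\}}(a)-\mathbf 1_{\{v>t\}}(b)>0.$$
That is, $v_b\le t<v_a$ for every $t\in[\min v,\max v)$. Hence $v_b=\min v$ and $v_a=\max v$. Writing $\operatorname{osc}w=\max w-\min w$, we obtain
$$\rho(a,b)=\operatorname{osc}(p_a-p_b)>0.$$
Since $\operatorname{osc}$ is a norm on $H$, this proves part 2.

**Step 5: the resistance.** If $xL$ vanishes outside $\alpha$, then $x_\gamma=-x_\alpha L_{\alpha\gamma}L_{\gamma\gamma}^{-1}$. Substituting this gives
$$(xL)_\alpha=x_\alpha L^\alpha.\tag{3}$$
Take $\alpha=\{a,b\}$ and $x_i=m_i(v_i-v_b)$. By (2), we have $xL=e_a-e_b$, $x_a=m_a\rho(a,b)$ and $x_b=0$. The $a$-th coordinate of (3) is therefore
$$1=m_a\,\rho(a,b)\,\big(L^{\{a,b\}}\big)_{aa}.$$
So $R(a,b)$ is finite and equals $m_a\rho(a,b)$. This proves part 1. ∎

The two metrics $\rho$ and $\sqrt\rho$ of [1] thus come from the same points, the rows of $B^\dagger$, measured in two different norms:
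$$\frac{R(a,b)}{m_a}=\operatorname{osc}(p_a-p_b)=\|p_a-p_b\|^2 .$$

## 4. Two complements

The proof of Theorem 1 is complete. We now recover two companion results of [1] by the same method.

### Invariance under Kron reduction

In [1], invariance is stated for loopless graphs, where the matrix being reduced is our $L$. Strong connectivity is not assumed there, and we do not assume it here.

A set $\beta$ is *reachable* if every vertex has a directed path to it. Equivalently, every nonempty set disjoint from $\beta$ has an edge leaving it.

**Proposition 3.** *Let $G$ be any directed graph, and let $\beta\subseteq\alpha\subseteq V$ with $\beta$ reachable. Then $L^\alpha$ exists and is the Laplacian of a directed graph on $\alpha$ in which $\beta$ is reachable. Moreover,*
$$(L^\alpha)^\beta=L^\beta,\qquad\text{and}\qquad mL=0\ \Longrightarrow\ m_\alpha L^\alpha=0 .$$

*Proof.* The invertibility argument in Step 1 only requires an edge to leave each nonempty subset of the eliminated set. So $L^\alpha$ and $L^\beta$ exist, and (3) holds for both. Write $K=L^\alpha$.

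Given $y\in\mathbb R^\alpha$, extend it to $x\in\mathbb R^V$ by $x_\gamma=-yL_{\alpha\gamma}L_{\gamma\gamma}^{-1}$. Then $xL$ vanishes outside $\alpha$, so (3) and Lemma 2 give
$$yK\mathbf 1=xL\mathbf 1=0,\qquad yK\mathbf 1_{\{y>0\}}=xL\mathbf 1_{\{x>0\}}\ge0.\tag{4}$$
Since $y$ is arbitrary, the first relation gives $K\mathbf 1=0$. For $i\ne j$ and $\varepsilon>0$, the second relation with $y=\varepsilon e_j-e_i$ gives $K_{ij}\le\varepsilon K_{jj}$. Letting $\varepsilon\to0$ gives $K_{ij}\le0$. Thus $K$ is a Laplacian.

Next let $y=\mathbf 1_T^\top$ for a nonempty set $T\subseteq\alpha\setminus\beta$. Then $\{x>0\}$ is nonempty and disjoint from $\beta$, so the inequality in (4) is strict. Its left side is the total weight of the edges leaving $T$ in the reduced graph. Hence $\beta$ is reachable in that graph, and $K^\beta$ exists.

Finally, extend any $w\in\mathbb R^\beta$ to an $x\in\mathbb R^V$ such that $xL$ vanishes outside $\beta$. Then $x_\alpha K=(xL)_\alpha$ also vanishes outside $\beta$. Applying (3) to $K$ and to $L$ gives
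$$wK^\beta=(x_\alpha K)_\beta=(xL)_\beta=wL^\beta .$$
The assertion about $m$ is (3) with $x=m$. ∎

Taking $\beta$ to be each singleton of $\alpha$ shows that reduction preserves strong connectivity. Taking $m=\mathbf 1^\top$ shows that it preserves balance. Taking $\beta=\{a,b\}$ shows that it preserves $R(a,b)$ for every reachable pair in $\alpha$, with the convention $1/0=\infty$. For strongly connected $G$, Theorem 1 then shows that reduction preserves $\rho$, when the reduced graph is given the vector $m_\alpha$.

### Commute times

Let $G$ be strongly connected, and consider the random walk with transition probabilities $A_{ij}/d_i$. Let $h(i,b)$ be the expected time to hit $b$ from $i$. It is finite because the chain is finite and irreducible.

**Proposition 4.** *For all vertices $a,b$,*
$$h(a,b)+h(b,a)=\rho(a,b)\sum_i m_id_i .$$

*Proof.* Assume $a\ne b$, and let $f$ be the column vector $h(\cdot,b)$. Then $f_b=0$, and conditioning on the first step gives $(Lf)_i=d_i$ for $i\ne b$. Take $v$ and $x$ from Step 5. Since $xL=e_a-e_b$ and $x_b=0$,
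$$h(a,b)=xLf=\sum_i m_id_i\,(v_i-v_b).$$
Exchanging $a$ and $b$ replaces $v$ by $-v$, so
$$h(b,a)=\sum_i m_id_i\,(v_a-v_i).$$
Add the two identities and use (2). ∎

For balanced graphs this is [1, Theorem 4.14]. The general identity is known in probabilistic form [5, 6], and the computation follows the classical undirected one [12].
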